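\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\A}{\mathcal A}
\newcommand{\g}{\mathfrak g}
\newcommand{\id}{\operatorname{id}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\l}{\lambda}
\newcommand{\neutral}{{}^{(0)}\nabla}
\newcommand{\LGC}{\Lambda G^{\mathbb C}}
\newcommand{\PG}{\Lambda^{+} G^{\mathbb C}}
\newcommand{\NG}{\Lambda^{-}_{*} G^{\mathbb C}}
\newcommand{\Lg}{\Lambda \mathfrak g^{\mathbb C}}
\newcommand{\Pg}{\Lambda^{+} \mathfrak g^{\mathbb C}}
\newcommand{\Ng}{\Lambda^{-}_{*} \mathfrak g^{\mathbb C}}
\newcommand{\Br}{\mathit{Br}}
\newcommand{\Iw}{\mathit{Iw}}

\begin{document}
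\title[Affine harmonic maps into Lie groups]{An elementary proof of the
Weierstrass type representation for affine harmonic maps into Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 58E20, 53C43, Secondary 22E67, 47B35}
\keywords{Lie group; harmonic map; generalized Weierstrass type
representation; Toeplitz operator}
\pagestyle{plain}

\begin{abstract}
We give a short proof of the generalized Weierstrass type representation
of Dorfmeister, Inoguchi and Kobayashi for harmonic maps into Lie groups
with the neutral connection. It needs neither the structure theory of the
group, nor global decompositions of its loop group, nor a
$\bar\partial$-problem.
\end{abstract}
\maketitle

\section*{Introduction}
Harmonic maps from a Riemann surface into a compact Lie group are governed
by a loop of flat connections \cite{Pohlmeyer}. Uhlenbeck \cite{Uhlenbeck}
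and Segal \cite{Segal} integrated these connections to maps into a loop
group. Dorfmeister, Pedit and Wu \cite{DPW} then showed that harmonic maps
into compact symmetric spaces are produced by holomorphic or meromorphic
$1$-forms, called \textit{potentials}. Their construction is the
\textit{generalized Weierstrass type representation}. Balan and Dorfmeister
carried it over to symmetric spaces of general Lie groups \cite{BD1, BD2}.

A general Lie group $G$ has no bi-invariant metric, but it always has the
torsion free bi-invariant connection $\neutral_XY=\frac12[X,Y]$, the
\textit{neutral connection}. Dorfmeister, Inoguchi and Kobayashi \cite{DIK}
characterized $\neutral$-harmonic maps by a loop of flat connections, and
obtained the generalized Weierstrass type representation for them. This is
the main result of \cite{DIK}, where it appears as Theorems 5.13--5.15.
It has three parts. A harmonic map on a simply-connected domain has a
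meromorphic normalized potential. It also has a holomorphic potential on
the whole domain. Conversely, each potential produces an
$\mathbb S^1$-family of harmonic maps.

The proof in \cite{DIK} starts from a Levi decomposition of $G$ and the
decompositions of the loop group into double cosets established in
\cite{BD1, PS}. The meromorphy of the normalized potential is then referred
to \cite{DPW}. For the holomorphic potential one needs the appendix of
\cite{DPW}, which solves a global $\bar\partial$-problem with values in an
infinite dimensional group. This amounts to trivializing a holomorphic
principal bundle, as in the theorems of Grauert and Bungart
\cite{Grauert, Bungart}. Other accounts, such as \cite{CP, DW}, rely on the
same appendix.

In this paper we prove all three parts without these tools. Loops are
first split only near the identity, by the inverse function theorem. A
single linear equation continues the Birkhoff factor meromorphically to the
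whole surface. Continuation takes place in the algebra of all matrices, but
the factor cannot leave the complexification of $G$, because it satisfies
an ordinary differential equation with coefficients in the Lie algebra.
Thus the structure of $G$ never enters. Finally, the poles are removed by a
gauge transformation. We prescribe its logarithmic derivative, and this is
a \textit{linear} problem, solved by the Mittag-Leffler theorem. So the
holomorphic potential becomes a consequence of the normalized one.

Several ingredients are well known, and we include their short proofs. The
computations of Section \ref{sc:affine} go back to
\cite{Pohlmeyer, Uhlenbeck, Segal, DPW}. The link between Birkhoff
factorization and Toeplitz operators is classical \cite{GK, SW, PS}, as is
its use for meromorphic dependence on parameters \cite{Malgrange, SW}; it
also underlies the meromorphy argument of \cite{DPW}. The removal of poles
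is a concrete form of Atiyah's observation that the existence of a
holomorphic connection is a linear question \cite{Atiyah}. Our contribution
is the way of combining these ideas which makes the global theorems
unnecessary. We do not reprove the double coset decompositions themselves.

Section \ref{sc:Pre} contains two lemmas on loop groups and Fredholm
operators. In Section \ref{sc:affine} we derive the zero-curvature
representation. The three parts of the main result are proved in Section
\ref{sc:DPW}, as Theorems \ref{thm:normalized}, \ref{thm:holomorphic} and
\ref{thm:converse}. In Section \ref{sc:Examples} we deduce the formula of
\cite{DIK} for $3$-dimensional solvable Lie groups. Throughout, $\D$ is a
simply-connected Riemann surface with a base point $z_0$.

\section{Preliminaries}\label{sc:Pre}
\subsection{Loop groups}
Let $G$ be a connected Lie subgroup of $\mathrm{SL}_n\mathbb R$, not
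necessarily closed, with Lie algebra $\g$. Let $G^\C$ be the connected Lie
subgroup of $\mathrm{SL}_n\C$ with Lie algebra $\g^\C=\g\oplus\sqrt{-1}\g$.

\begin{Remark}
This includes the setting of \cite[Section 5]{DIK}, where $G$ lies in a
simply-connected complexification with a faithful holomorphic
representation $\rho$. Indeed, after adding the summand $1/\det\rho$ we may
assume $\det\rho=1$. If $\tau$ is the conjugation fixing $G$, then
$\rho\oplus\overline{\rho\circ\tau}$ is faithful, holomorphic and of
determinant one, and on $G$ it is equivalent to a real representation.
\end{Remark}

Fix a weight $w:\mathbb Z\to[1,\infty)$ with $w(0)=1$, $w(-k)=w(k)$ and
$w(k+l)\le w(k)w(l)$, for instance $w\equiv1$. Let $\A$ be the Banach
algebra of loops $a(\l)=\sum_k a_k\l^k$, $\l\in\mathbb S^1$, of complex
$n\times n$ matrices with $\sum_k w(k)|a_k|<\infty$. It is the direct sum
of the closed subalgebras $\A_+$ (powers $k\ge0$) and $\A_-$ (powers
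$k<0$). We denote the projections by $P_\pm$. Pointwise complex conjugation
acts by $\bar a=\sum_k\bar a_k\l^{-k}$.

Let $\LGC$ consist of the elements of $\A$ which are continuous maps
$\mathbb S^1\to G^\C$, and put
\begin{gather*}
\PG=\LGC\cap\A_+,\qquad \NG=\LGC\cap(\id+\A_-),\\
\Omega G=\{\gamma\in\LGC\;|\;\gamma(\mathbb S^1)\subset G,\ \gamma(1)=\id\}.
\end{gather*}
These sets are groups, since the inverse of a matrix of determinant one is
a polynomial in its entries. As usual, the exponential map makes them
Banach Lie groups. The Lie algebra $\Lg$ of $\LGC$ consists of the
$\g^\C$-valued loops in $\A$. The Lie algebras of the subgroups are
$\Pg=\Lg\cap\A_+$, $\Ng=\Lg\cap\A_-$, and the space $\Omega\g$ of
$\g$-valued loops vanishing at $\l=1$.

We use the standard fact that, for a $1$-form $\omega$ with values in the
Lie algebra of a Banach Lie group, $dg=g\omega$ can be solved uniquely in
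the group along any path, with any initial value. If $d+\omega$ is flat,
the solution is single-valued on simply-connected domains. This applies to
every holomorphic $1$-form on a Riemann surface, and then $g$ is
holomorphic. The same holds for the equation $dg=\omega g$ with holomorphic
$\omega$, as one sees by passing to $g^{-1}$.

\begin{Lemma}\label{lem:split}
Let $L$ be $\NG$ or $\Omega G$. Then multiplication $L\times\PG\to\LGC$ is
a diffeomorphism onto an open subset.
\end{Lemma}
\begin{proof}
We have $\Lg=\Ng\oplus\Pg=\Omega\g\oplus\Pg$. In the second sum the
$\Omega\g$-component of $X$ is $Y-Y(1)$, where $Y=P_-X+\overline{P_-X}$;
the sum is direct because a real loop in $\A_+$ is constant. By the inverse
function theorem, multiplication is a local diffeomorphism at $(\id,\id)$,
and by translation it is one everywhere. It is injective because
$L\cap\PG=\{\id\}$.
\end{proof}

The two images are the \textit{Birkhoff big cell} $\Br=\NG\cdot\PG$ and the
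\textit{Iwasawa big cell} $\Iw=\Omega G\cdot\PG$. As $G\subset\PG$, the
latter is unchanged if $\Omega G$ is replaced by the group of all
$G$-valued loops.

\subsection{Toeplitz operators}
For $g\in\A$ define $T_g:\A_+\to\A_+$ by $T_gf=P_+(gf)$. Then
\begin{equation}\label{eq:toeplitz}
(T_{gh}-T_gT_h)f=P_+\bigl(gP_-(hf)\bigr).
\end{equation}
The right-hand side vanishes if $h\in\A_+$ or $g\in\id+\A_-$. Hence $T_g$
is invertible for $g$ in $\PG$ or in $\NG$, and therefore for all
$g\in\Br$. The operator \eqref{eq:toeplitz} has finite rank if $h$ is a
Laurent polynomial, so by density it is always compact. Thus for every
$g\in\LGC$ the operator $T_{g^{-1}}$ is an inverse of $T_g$ modulo compact
operators, and $T_g$ is Fredholm.

The next lemma is the local form of the analytic Fredholm theorem. Poles of
maps into Banach spaces are always understood to be of finite order.

\begin{Lemma}\label{lem:Fredholm}
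Let $T(z)$ be a holomorphic family of Fredholm operators on a Banach space,
defined near $p\in\C$. On a small disk about $p$, either no $T(z)$ is
invertible, or $T(z)$ is invertible for all $z\ne p$ and $T^{-1}$ is
meromorphic.
\end{Lemma}
\begin{proof}
Split off the kernel of $T(p)$ from the domain and a complement of its
range from the target. This gives a block form in which $a(p)$ is
invertible and $d$ is a finite matrix. Near $p$,
\[
T=\begin{pmatrix}a&b\\c&d\end{pmatrix}
=\begin{pmatrix}1&0\\ca^{-1}&1\end{pmatrix}
\begin{pmatrix}a&0\\0&e\end{pmatrix}
\begin{pmatrix}1&a^{-1}b\\0&1\end{pmatrix},\qquad e=d-ca^{-1}b.
\]
If $e$ is not square or $\det e\equiv0$, we are in the first case.
Otherwise Cramer's rule for $e$ gives the second.
\end{proof}

\section{Affine harmonic maps into Lie groups}\label{sc:affine}
\subsection{Zero-curvature representation}
In this subsection $G$ may be any Lie group. Let $\theta$ be its left
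Maurer-Cartan form. A bilinear map $\mu:\g\times\g\to\g$ defines a
left-invariant connection by $\nabla^\mu_XY=\mu(X,Y)$, and
$\mu=\frac12[\cdot,\cdot]$ gives $\neutral$. A smooth map $\varphi$ from a
Riemann surface into $G$ is \textit{$\nabla^\mu$-harmonic} if its tension
field vanishes, that is, if
$\nabla^\mu_{\partial_x}\varphi_x+\nabla^\mu_{\partial_y}\varphi_y=0$ in
each conformal coordinate $z=x+\sqrt{-1}y$.

For a $\g$-valued $1$-form $\alpha$, written locally as
$\varPhi\,dz+\bar\varPhi\,d\bar z$, we set
\[
\alpha_\l=\tfrac12(1-\l^{-1})\varPhi\,dz+\tfrac12(1-\l)\bar\varPhi\,d\bar z,
\qquad \l\in\mathbb S^1 .
\]

\begin{Theorem}[Theorem 3.14 in \cite{DIK}]\label{thm:flat}
Let $\mu$ be skew-symmetric. A map $\varphi$ is $\nabla^\mu$-harmonic if
and only if, for $\alpha=\varphi^*\theta$, all the connections
$d+\alpha_\l$ are flat. In particular this condition is independent of
$\mu$. If $\alpha$ is any $\g$-valued $1$-form on $\D$ for which all
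$d+\alpha_\l$ are flat, then there are maps $F_\l:\D\to G$ with
$F_\l^*\theta=\alpha_\l$, and $F_{\pm1}$ are $\nabla^\mu$-harmonic.
\end{Theorem}
\begin{proof}
Put $E_1=\bar\varPhi_z-\varPhi_{\bar z}+[\varPhi,\bar\varPhi]$ and
$E_2=\bar\varPhi_z+\varPhi_{\bar z}$. Direct expansion gives
\[
d\alpha_\l+\tfrac12[\alpha_\l\wedge\alpha_\l]
=\tfrac14\bigl((2-\l-\l^{-1})E_1+(\l^{-1}-\l)E_2\bigr)\,dz\wedge d\bar z .
\]
So flatness for all $\l$ means $E_1=E_2=0$. If $\alpha=\varphi^*\theta$,
then $E_1=0$ is the Maurer-Cartan equation. Since $\mu(X,X)=0$, we also
have
\[
\theta\bigl(\nabla^\mu_{\partial_x}\varphi_x+\nabla^\mu_{\partial_y}\varphi_y\bigr)
=\partial_x\bigl(\alpha(\partial_x)\bigr)
+\partial_y\bigl(\alpha(\partial_y)\bigr)=2E_2 .
\]
This proves the first claim. For the last one, integrate the flat
connections and note that $\alpha_1=0$ and $\alpha_{-1}=\alpha$.
\end{proof}

From now on ``harmonic'' means $\neutral$-harmonic, and $G$ is as in
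Section \ref{sc:Pre}.

\subsection{Extended solutions}
An \textit{extended solution} is a smooth map $F$ from a Riemann surface
into $\Omega G$ such that $F^{-1}dF=\alpha_\l$ for some $\g$-valued
$1$-form $\alpha$. By Theorem \ref{thm:flat}, $\varphi=F|_{\l=-1}$ is then
harmonic.

Every harmonic map $\varphi:\D\to G$ arises in this way. We integrate
$\alpha_\l$ in $\Omega G$, with an initial value $F(z_0)$ which equals
$\varphi(z_0)$ at $\l=-1$. If $\varphi(z_0)=\prod_j\exp X_j$, we can take
$F(z_0)=\prod_j\exp\bigl(\frac14(2-\l-\l^{-1})X_j\bigr)$. After a left
translation of $\varphi$ we can take $F(z_0)=\id$.

\begin{Definition}
A smooth map $g$ from a Riemann surface into $\LGC$ is \textit{horizontal}
if $g^{-1}g_{\bar z}$ and $\l\,g^{-1}g_z$ take values in $\A_+$.
\end{Definition}

\begin{Lemma}\label{lem:horizontal}
\mbox{}
\begin{enumerate}
\item If $g$ is horizontal, so is $cgV$ for any constant $c\in\LGC$ and any
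smooth map $V$ into $\PG$.
\item A map into $\Omega G$ is horizontal if and only if it is an extended
solution.
\item A horizontal map $g=\id+\l^{-1}g_{-1}+\cdots$ into $\NG$ is
holomorphic. It satisfies $dg=\l^{-1}g\,\xi$, where $\xi=dg_{-1}$ takes
values in $\g^\C$.
\end{enumerate}
\end{Lemma}
\begin{proof}
(1): The Maurer-Cartan form of $cgV$ is $V^{-1}(g^{-1}dg)V+V^{-1}dV$.

(2): Extended solutions are clearly horizontal. If $g$ is a horizontal map
into $\Omega G$, then $g^{-1}g_z$ is the conjugate of
$g^{-1}g_{\bar z}\in\A_+$, so it contains only the powers $\l^{-1}$ and
$\l^0$. It vanishes at $\l=1$, and thus has the form
$\frac12(1-\l^{-1})\varPhi$.

(3): Here $g^{-1}g_{\bar z}\in\A_-\cap\A_+=0$ and
$g^{-1}g_z\in\Ng\cap\l^{-1}\A_+=\l^{-1}\g^\C$. The coefficient of $\l^{-1}$
in $dg=\l^{-1}g\,\xi$ gives $\xi=dg_{-1}$.
\end{proof}

\section{Generalized Weierstrass type representation}\label{sc:DPW}
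In this section we pass from harmonic maps to potentials and back. A
\textit{potential} is a holomorphic $\Lg$-valued $1$-form $\eta$ such that
$\l\eta$ takes values in $\A_+$. Thus a holomorphic map $C$ into $\LGC$ is
horizontal exactly when $C^{-1}dC$ is a potential.

\subsection{Normalized potentials}
Let $F:\D\to\Omega G$ be an extended solution and $p\in\D$. On a small disk
$U_p$ about $p$, the loop $F(p)^{-1}F(z)$ lies in the open set $\Br$. Its
factor in $\NG$ is holomorphic by Lemma \ref{lem:horizontal}. Multiplying
by $F(p)$, we obtain
\begin{equation}\label{eq:local}
F=C_pV_p\quad\text{on }U_p,
\end{equation}
where $C_p:U_p\to\LGC$ is holomorphic and $V_p:U_p\to\PG$ is smooth.

\begin{Theorem}\label{thm:normalized}
Let $F:\D\to\Omega G$ be an extended solution with $F(z_0)\in\Br$, for
instance $F(z_0)=\id$. Then the following hold.
\begin{enumerate}
\item The set $S=\{z\in\D\;|\;F(z)\notin\Br\}$ is closed and discrete. On
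$\D\setminus S$ we have $F=F_-V_+$, with unique smooth maps $F_-$ into
$\NG$ and $V_+$ into $\PG$.
\item The map $F_-$ is meromorphic on $\D$, with poles only in $S$.
\item $F_-^{-1}dF_-=\l^{-1}\xi$, where $\xi$ is a meromorphic
$\g^\C$-valued $1$-form on $\D$, with poles only in $S$.
\end{enumerate}
\end{Theorem}
\begin{proof}
Let $\Sigma$ be the closed set of all $z$ for which $T_{F(z)}$ is not
invertible. Then $\Sigma\subset S$, so $z_0\notin\Sigma$. On $U_p$ we have
$T_F=T_{C_p}T_{V_p}$, where $T_{V_p}$ is invertible and $T_{C_p}$ is a
holomorphic family of Fredholm operators. By Lemma \ref{lem:Fredholm} we
may shrink $U_p$ so that either $U_p\subset\Sigma$ or
$U_p\cap\Sigma\subset\{p\}$. Hence the interior of $\Sigma$ is closed. It
is not all of $\D$, so it is empty, and $\Sigma$ is discrete.

On $\D\setminus\Sigma$ we define
\[
u=T_F^{-1}(\id)\in\A_+,\qquad N=Fu .
\]
On $U_p\setminus\Sigma$ we have $N=C_pV_pu$ and
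$T_{C_p}(V_pu)=T_Fu=\id$, that is,
\begin{equation}\label{eq:up}
N=C_pu_p,\qquad u_p=T_{C_p}^{-1}(\id).
\end{equation}
By Lemma \ref{lem:Fredholm}, $u_p$ is meromorphic. So $N$ is a meromorphic
map $\D\to\A$ with poles only in $\Sigma$. Put $\xi=dN_{-1}$, where
$N_{-1}$ is the coefficient of $\l^{-1}$ in $N$.

Wherever $F=F_-V_+$ lies in $\Br$, we have $T_F(V_+^{-1})=P_+F_-=\id$, and
therefore $N=F_-$. This is the case near $z_0$. There Lemma
\ref{lem:horizontal} shows that
\begin{equation}\label{eq:ode}
dN=\l^{-1}N\xi\quad\text{and}\quad\xi\text{ takes values in }\g^\C .
\end{equation}
By the identity theorem, \eqref{eq:ode} holds on the connected set
$\D\setminus\Sigma$. Thus, along any path from $z_0$ in this set, $N$
solves a linear differential equation with coefficient in $\Ng$ and initial
value in $\NG$. By uniqueness of solutions, $N$ takes values in $\NG$.
Consequently $u=F^{-1}N\in\LGC\cap\A_+=\PG$, and $F=Nu^{-1}\in\Br$ on
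$\D\setminus\Sigma$. Hence $S=\Sigma$ and $F_-=N$. Uniqueness and
smoothness of the factors follow from Lemma \ref{lem:split}.
\end{proof}

The form $\l^{-1}\xi$ is the \textit{normalized potential} of $F$.

\subsection{Holomorphic potentials}
We now remove the poles of $F_-$ by multiplying it from the right by a map
into $\PG$.

\begin{Theorem}\label{thm:holomorphic}
Let $\D$ be non-compact and $F:\D\to\Omega G$ an extended solution. Then
there is a smooth map $V:\D\to\PG$ with $V(z_0)=\id$ such that $C=FV$ is
holomorphic. In particular $C^{-1}dC$ is a potential, holomorphic on all of
$\D$.
\end{Theorem}
\begin{proof}
We may assume that $F(z_0)=\id$ and, by uniformization, that $\D$ is the
plane or the unit disk. We keep the notation of the preceding proof. For
$s\in S$, the map $u_s=V_sV_+^{-1}$ in \eqref{eq:up} is holomorphic from
$U_s\setminus\{s\}$ to $\PG$ and meromorphic at $s$. Its inverse is a
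polynomial in its entries. So there is $m_s\ge1$ such that $u_s$ and
$u_s^{-1}$ have poles of order at most $m_s$.

We choose a meromorphic $\Pg$-valued $1$-form $\beta$ on $\D$, with poles
only in $S$, such that
\begin{equation}\label{eq:beta}
\beta+u_s^{-1}du_s\ \text{ vanishes at $s$ to order at least $2m_s$},
\qquad s\in S .
\end{equation}
To do so, take by the Weierstrass product theorem a holomorphic function
$h$ on $\D$ with a zero of order $2m_s$ at each $s\in S$. By the
Mittag-Leffler theorem there is a meromorphic $\Pg$-valued function $r$,
with poles only in $S$, which has the same principal part at $s$ as
$-h^{-1}u_s^{-1}\,du_s/dz$. (The usual proof, which subtracts Taylor
polynomials from the principal parts, is valid in any Banach space.) Then
$\beta=hr\,dz$ satisfies \eqref{eq:beta}.

Solve $dQ=\beta Q$, $Q(z_0)=\id$, in $\PG$ along paths in $\D\setminus S$.
For any branch of $Q$ near $s\in S$, the product $K=u_sQ$ satisfies
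\[
dK\,K^{-1}=u_s\bigl(u_s^{-1}du_s+\beta\bigr)u_s^{-1}.
\]
By \eqref{eq:beta}, the right-hand side is a $\Pg$-valued $1$-form which is
holomorphic on the whole disk $U_s$. Hence $K$ extends to a holomorphic map
$U_s\to\PG$. In particular $Q=u_s^{-1}K$ has no monodromy around $s$. Since
$\D$ is simply-connected, $\pi_1(\D\setminus S)$ is generated by conjugates
of small loops around the points of $S$. So $Q$ is single-valued.

Put $C=F_-Q$ on $\D\setminus S$. Near $s$ we have $C=C_su_sQ=C_sK$, so $C$
extends to a holomorphic map $\D\to\LGC$. The map $V=F^{-1}C$ equals
$V_+^{-1}Q$ on $\D\setminus S$ and $V_s^{-1}K$ near $s$. Thus it is a
smooth map into $\PG$ with $V(z_0)=\id$, and $C$ is horizontal by Lemma
\ref{lem:horizontal}.
\end{proof}

\subsection{The converse procedure}
Let $\eta$ be a potential on a Riemann surface $U$.

{\bfseries Step 1.} Take a solution $C:U\to\LGC$ of $dC=C\eta$. If $U=\D$,
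there is one for every initial value in $\LGC$. For a meromorphic $1$-form
$\eta=\l^{-1}\xi$ on $\D$ we assume, as in \cite{DIK}, that the solution is
meromorphic, and let $U$ be the complement of the poles.

{\bfseries Step 2.} On the open set $U'=\{z\in U\;|\;C(z)\in\Iw\}$, use
Lemma \ref{lem:split} to write $C=\hat FW_+$, with smooth maps $\hat F$
into $\Omega G$ and $W_+$ into $\PG$.

\begin{Theorem}\label{thm:converse}
The map $\hat F$ is an extended solution, and for every $\nu\in\mathbb S^1$
the map
\[
\varphi_\nu(z)=\hat F(z,-\nu)\,\hat F(z,\nu)^{-1}
\]
is harmonic on $U'$. In particular $\varphi_1=\hat F|_{\l=-1}$ is harmonic.

Every harmonic map $\varphi:\D\to G$ is of the form $\varphi_1$. If $\D$ is
non-compact, it is obtained from a potential which is holomorphic on $\D$,
with $U'=\D$. If $\varphi(z_0)=\id$, it is obtained on $\D\setminus S$ from
its normalized potential, with $C(z_0)=\id$.
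\end{Theorem}
\begin{proof}
The map $C$ is horizontal, hence so is $\hat F=CW_+^{-1}$. The substitution
$\l\mapsto\nu\l$ preserves horizontality, and $G\subset\PG$. Therefore
$\hat F(z,\nu\l)\hat F(z,\nu)^{-1}$ is a horizontal map into $\Omega G$,
that is, an extended solution. Its value at $\l=-1$ is $\varphi_\nu$.

Given $\varphi$, let $F$ be an extended solution for it, with $F(z_0)=\id$
if $\varphi(z_0)=\id$. The equations $C=FV$ of Theorem
\ref{thm:holomorphic} and $F_-=FV_+^{-1}$ of Theorem \ref{thm:normalized}
are already splittings as in Step 2. By uniqueness, $\hat F=F$ in both
cases.
\end{proof}

\begin{Remark}
\mbox{}
\begin{enumerate}
\item In \cite{DIK} the group $G$ is viewed as the symmetric space
$G\times G/G$, and the results are phrased for the twisted loop group of
$G\times G$. The map $g(\l)\mapsto(g(\l),g(-\l))$ identifies $\LGC$ and its
subgroups with their twisted counterparts. It sends $F$ to the extended
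frame and $\l^{-1}\xi$ to $(\l^{-1}\xi,-\l^{-1}\xi)$. So Theorems
\ref{thm:normalized}--\ref{thm:converse} contain Theorems 5.13--5.15 of
\cite{DIK}, where frames are normalized to be the identity at the base
point. With this normalization $F_-$, $V_+$ and $V$ stay in the identity
components of their groups, because their domains are connected.
\item The linearity of $G$ is no real restriction. Up to left translation,
a harmonic map on $\D$ is the same as a $\g$-valued $1$-form with
$E_1=E_2=0$, and this depends only on $\g$. By Ado's theorem, every real
Lie algebra of finite dimension is that of a group as in Section
\ref{sc:Pre}.
\end{enumerate}
\end{Remark}

\section{Examples}\label{sc:Examples}
\subsection{$3$-dimensional solvable Lie groups}
For real numbers $\mu_1,\mu_2$, let $G=G(\mu_1,\mu_2)$ be $\mathbb R^3$
with the product
\[
(x^k,x^3)\cdot(y^k,y^3)=(x^k+e^{\mu_kx^3}y^k,\ x^3+y^3),
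\]
where $k$ runs over $1,2$. We embed it into $\mathrm{SL}_6\mathbb R$ by
\[
x\longmapsto
\begin{pmatrix}e^{\mu_1x^3}&0&x^1\\0&e^{\mu_2x^3}&x^2\\0&0&1\end{pmatrix}
\oplus\begin{pmatrix}1&x^3\\0&1\end{pmatrix}
\oplus\bigl(e^{-(\mu_1+\mu_2)x^3}\bigr).
\]
Then $G^\C=\C^3$, and an element of $\LGC$ is a triple of scalar loops. For
a scalar loop $f$ put $Rf=P_-f+\overline{P_-f}$. Let $\Pi$ be $P_-$ or $R$,
so that $f-\Pi f$ has no negative powers of $\l$. With $t=\Pi x^3$ and
$y^k=e^{-\mu_kt}x^k$, the product rule gives
\begin{equation}\label{eq:solsplit}
(x^k,x^3)=(e^{\mu_kt}\,\Pi y^k,\ t)\cdot(y^k-\Pi y^k,\ x^3-t).
\end{equation}
The second factor lies in $\PG$. The first lies in $\NG$ if $\Pi=P_-$, and
is $G$-valued if $\Pi=R$. Hence $\Br=\Iw=\LGC$.

\begin{Theorem}[cf.\ Theorem 6.5 in \cite{DIK}]
Let $\D\subset\C$. For holomorphic functions $\xi^1,\xi^2,\xi^3$ on $\D$,
put $\Xi(z)=\int_{z_0}^z\xi^3(\zeta)\,d\zeta$ and
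\[
f^k(z,\l)=R\left(\l^{-1}e^{-2\mu_k\Re(\l^{-1}\Xi(z))}
\int_{z_0}^z\xi^k(\zeta)\,e^{\l^{-1}\mu_k\Xi(\zeta)}\,d\zeta\right),
\qquad k=1,2 .
\]
The harmonic maps $\varphi:\D\to G(\mu_1,\mu_2)$ with $\varphi(z_0)=\id$
are exactly the maps
\[
\varphi^k=e^{-2\mu_k\Re\Xi}\bigl(f^k(z,-1)-f^k(z,1)\bigr)\quad(k=1,2),
\qquad \varphi^3=-4\Re\Xi .
\]
\end{Theorem}
\begin{proof}
Since $\Br=\LGC$, the set $S$ is empty and normalized potentials are
holomorphic. Since $\Iw=\LGC$, Theorem \ref{thm:converse} shows that the
maps in question are exactly those produced by the holomorphic forms
$\l^{-1}(\xi^1,\xi^2,\xi^3)\,dz$ with $C(z_0)=\id$. For $C=(c^k,c^3)$ we
have $C^{-1}dC=(e^{-\mu_kc^3}dc^k,\,dc^3)$, so
\[
c^3=\l^{-1}\Xi,\qquad
c^k=\l^{-1}\int_{z_0}^z\xi^k(\zeta)\,e^{\l^{-1}\mu_k\Xi(\zeta)}\,d\zeta .
\]
By \eqref{eq:solsplit}, the real factor of $C$ is $(e^{\mu_kt}f^k,t)$ with
$t(\l)=2\Re(\l^{-1}\Xi)$. Multiplying it from the right by the inverse of
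its value at $\l=1$, we get
\[
\hat F=\bigl(e^{\mu_kt(\l)}(f^k(z,\l)-f^k(z,1)),\ t(\l)-t(1)\bigr).
\]
It remains to set $\l=-1$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Atiyah} M.~F.~Atiyah, \textit{Complex analytic connections in
fibre bundles}, Trans. Amer. Math. Soc. \textbf{85} (1957), 181--207.

\bibitem{BD1} V.~Balan and J.~Dorfmeister, \textit{Birkhoff decompositions
and Iwasawa decompositions for loop groups}, Tohoku Math. J. \textbf{53}
(2001), 593--615.

\bibitem{BD2} V.~Balan and J.~Dorfmeister, \textit{Weierstrass-type
representation for harmonic maps into general symmetric spaces via loop
groups}, J. Math. Soc. Japan \textbf{57} (2005), 69--94.

\bibitem{Bungart} L.~Bungart, \textit{On analytic fiber bundles I},
Topology \textbf{7} (1968), 55--68.

\bibitem{CP} N.~Correia and R.~Pacheco, \textit{Adding a uniton via the DPW
method}, arXiv:0712.1551.

\bibitem{DIK} J.~F.~Dorfmeister, J.~Inoguchi and S.-P.~Kobayashi,
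\textit{A loop group method for affine harmonic maps into Lie groups},
arXiv:1405.0333. Theorem numbers refer to the arXiv text.

\bibitem{DPW} J.~Dorfmeister, F.~Pedit and H.~Wu, \textit{Weierstrass type
representation of harmonic maps into symmetric spaces}, Comm. Anal. Geom.
\textbf{6} (1998), 633--668.

\bibitem{DW} J.~F.~Dorfmeister and P.~Wang, \textit{Willmore surfaces in
spheres: the DPW approach via the conformal Gauss map}, arXiv:1903.00883.

\bibitem{GK} I.~C.~Gohberg and M.~G.~Krein, \textit{Systems of integral
equations on a half line with kernels depending on the difference of
arguments}, Amer. Math. Soc. Transl. (2) \textbf{14} (1960), 217--287.

\bibitem{Grauert} H.~Grauert, \textit{Analytische Faserungen \"uber
holomorph-vollst\"andigen R\"aumen}, Math. Ann. \textbf{135} (1958),
263--273.

\bibitem{Malgrange} B.~Malgrange, \textit{Sur les d\'eformations
isomonodromiques I}, in: Mathematics and Physics, Progr. Math. \textbf{37},
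Birkh\"auser, 1983, 401--426.

\bibitem{Pohlmeyer} K.~Pohlmeyer, \textit{Integrable Hamiltonian systems
and interactions through quadratic constraints}, Comm. Math. Phys.
\textbf{46} (1976), 207--221.

\bibitem{PS} A.~Pressley and G.~Segal, \textit{Loop Groups}, Oxford
University Press, 1986.

\bibitem{Segal} G.~Segal, \textit{Loop groups and harmonic maps}, in:
Advances in Homotopy Theory, London Math. Soc. Lecture Note Ser.
\textbf{139}, Cambridge University Press, 1989, 153--164.

\bibitem{SW} G.~Segal and G.~Wilson, \textit{Loop groups and equations of
KdV type}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{61} (1985), 5--65.

\bibitem{Uhlenbeck} K.~Uhlenbeck, \textit{Harmonic maps into Lie groups
(classical solutions of the chiral model)}, J. Differential Geom.
\textbf{30} (1989), 1--50.
\end{thebibliography}
\end{document}
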